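\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Infinite susceptibility and long-range correlations\\ in a two-species zero-range process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonlinear fluctuating hydrodynamics assumes that the stationary states of a one-dimensional system with several conservation laws have summable correlations. We prove that this assumption can fail at generic densities, even though the characteristic velocities are distinct. Our model is a nearest-neighbour zero-range process with two species moving in opposite directions. In any translation-invariant stationary state, the number of particles of the second species on $n$ sites has variance at least of order $n^{4/3}/\log n$. The same bound is reached dynamically from product initial data. For the linearised dynamics we construct an ergodic stationary state, compute its covariance exactly, and show that the variance has order $n^{4/3}$. The proof combines Burke's theorem with an integration by parts along the trajectory of one particle.
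\end{abstract}

\section{Introduction and main results}

This work concerns equal-time correlations in one-dimensional driven systems whose stationary measure is not known explicitly. We obtain two results. First, for a family of two-species zero-range processes, we prove that density fluctuations grow superdiffusively in space, so that the susceptibility is infinite. Second, for the linearisation of this dynamics, we determine the stationary covariance and the exact order of the fluctuations. Section~\ref{s:motivation} describes the question that these results answer. They are stated in Sections~\ref{s:zrp} and~\ref{s:linear}.

\subsection{Motivation: The short-range hypothesis of fluctuating hydrodynamics}\label{s:motivation}

Take a translation-invariant dynamics on $\Z$ with local jump rates and several conserved densities. Nonlinear fluctuating hydrodynamics (NLFH)~\cite{vB12,FSS13,Spo14} predicts its large-scale correlations from two inputs. One is the average current $\vec{\mathrm j}$ as a function of the densities. The other is the susceptibility matrix, the sum over all distances of the stationary covariances.

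The eigenvalues of the Jacobian of $\vec{\mathrm j}$ are the characteristic velocities. If they are distinct, the universality class of each normal mode is read off from the couplings $G^{\alpha}_{\beta,\beta}$, which are second derivatives of the current in the eigenbasis~\cite{PSSS15}. For example, if $G^1_{1,1}\neq0$, $G^2_{1,1}\neq0$ and $G^2_{2,2}=0$, one predicts a KPZ mode and a $5/3$-L\'evy mode.

All of this presupposes a finite susceptibility. Short-range correlations are also assumed in the proofs of the Onsager-type symmetry of the currents~\cite{TV03,GS11}. The hypothesis can be checked for product measures and in solvable models, but for general rates it is a standing assumption. In dimensions two and higher, anisotropic conservative dynamics is expected to produce power-law correlations~\cite{GLMS90,GLS90}. That mechanism is absent on the line. This leaves the following question.

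\begin{quote}
\emph{Do the homogeneous stationary states of a one-dimensional system with local dynamics and distinct characteristic velocities have finite susceptibility?}
\end{quote}

We show that the answer is negative. Our examples have precisely the pattern of couplings just mentioned.

\paragraph{Heuristics.} The following picture is not used in the proofs. The square of a KPZ mode acts on a second mode, travelling at another velocity, as a noise of strength $|k|^{5/3}$ at wave number $k$. In NLFH, this noise is balanced by a damping of the same order. If the second mode does not act back on the first, only the diffusive damping $k^2$ is left. The static structure factor should then diverge like $|k|^{-1/3}$, which corresponds to a variance of order $n^{4/3}$ on $n$ sites.

\subsection{Model formulation and results for the zero-range process}\label{s:zrp}

\paragraph{Model and notation.} Each site $x\in\Z$ holds $\eta_x$ particles of type $A$ and $\zeta_x$ particles of type $B$. We fix a function $a:\Z_{\geq0}\to[a_-,a_+]$, where $0<a_-\leq a_+<\infty$. The transitions are as follows.
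\begin{itemize}
\item If $\eta_x\geq1$, one $A$-particle jumps from $x$ to $x+1$ at rate $1$.
\item Each $B$-particle at $x$ jumps to $x-1$ at rate $a(\eta_x)$.
\end{itemize}
Thus $\eta$ is a series of exponential queues, or equivalently the gap process of TASEP. Given the evolution of $\eta$, the $B$-particles move independently.

For $\lambda\in(0,1)$, the product measure $\nu_\lambda$ with marginals $\pi(j)=(1-\lambda)\lambda^j$ is stationary for $\eta$. Its current is $\lambda$. Its density, one-site variance and characteristic velocity are
\begin{equation}
\rho=\frac{\lambda}{1-\lambda},\qquad \chi=\frac{\lambda}{(1-\lambda)^2},\qquad c=(1-\lambda)^2 .
\end{equation}
Consider one queue with arrival rate $\lambda$ and service rate $1$, started from $\pi$ and killed at rate $a(j)$ while its length is $j$. Let $\tau=\tau(\lambda)$ be its mean lifetime. By Lemma~\ref{l:restart} below, a $B$-particle has asymptotic velocity $-1/\tau$. At $B$-density $\kappa$, the current is therefore $\vec{\mathrm j}=(\lambda,-\kappa/\tau)$. The characteristic velocities are $c>0$ and $-1/\tau<0$, so they never coincide.

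With dots denoting derivatives in $\lambda$, we set
\begin{equation}\label{e:g}
\alpha=\frac{\dot\tau}{\dot\rho+\tau},\qquad g(\lambda)=\ddot\tau-\alpha(\ddot\rho+2\dot\tau).
\end{equation}
The condition $g(\lambda)\neq0$ is equivalent to $G^2_{1,1}\neq0$, see Appendix~\ref{a:hydro}.

\paragraph{Main results and key techniques.} Let $N_n(t)=\sum_{x=1}^n\zeta_x(t)$.

\begin{thm}\label{t:main}
Let $g(\lambda)\neq0$ and $\kappa\in(0,\infty)$. There exist $c_0>0$ and $n_0$ such that the following holds for all $n\geq n_0$.
\begin{itemize}
\item[(a)] Let $\eta(0)\sim\nu_\lambda$, and let $\zeta(0)$ be an independent field of i.i.d.\ Poisson variables with mean $\kappa$. Then, for all $t\geq n^{5/3}$,
\begin{equation}
\Var N_n(t)\geq c_0\,n^{-2/3}\min\Big\{t,\frac{n^2}{\log n}\Big\}.
\end{equation}
\item[(b)] Every translation-invariant stationary measure with $\eta$-marginal $\nu_\lambda$ and $\E\zeta_0=\kappa$ satisfies
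\begin{equation}
\Var N_n\geq c_0\,\frac{n^{4/3}}{\log n}.
\end{equation}
In particular, no such measure has summable covariances.
\end{itemize}
\end{thm}

No smallness or monotonicity of the interaction is required, and the hypothesis on $g$ is generic.

\begin{prop}\label{p:generic}
If $a$ is not constant, then the zeros of $g$ in $(0,1)$ are isolated.
\end{prop}

The proof of Theorem~\ref{t:main} does not analyse the joint motion of two $B$-particles. Instead, we find a linear functional of the space-time height function of $\eta$ that has a large covariance with $N_n$. By duality, this covariance involves a single $B$-particle. An integration by parts along its trajectory gives the expectation of a centred random walk, evaluated where the trajectory meets a last passage geodesic. That point is not a stopping time, and the expectation has the KPZ order $n^{1/3}$ (Proposition~\ref{p:mixed}).

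\paragraph{Related work on stationary correlations.} Two-species zero-range processes have product stationary measures under a compatibility condition on the rates~\cite{EH03,GS03}. For our rates, it holds only if $a$ is constant. In the physics literature, one-way coupling is known to produce anomalous roughness of interfaces~\cite{Bar92,EK92} and clustering of passive particles~\cite{DB00,DK02}. Those effects concern two components without relative drift. Recent field-theoretic work argues that nonlinearities generically create long-range statistics in conserved mixtures and active systems, including three-point correlations in one dimension~\cite{MKKT26,DCN26}. We are not aware of an earlier proof of a power-law divergence of the susceptibility for homogeneous one-dimensional systems with distinct characteristic velocities.

Our proof uses the known fluctuation theory of $\eta$, collected in Section~\ref{s:inputs}. The idea of expressing covariances through exit points of geodesics is due to~\cite{CG06,BCS06}. Here it is applied to a random boundary that itself depends on $\eta$.

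\subsection{Exact results for the linearised dynamics}\label{s:linear}

The conditional mean of $\zeta_x$ given $\eta$ solves $\frac{d}{dt}q_x=a(\eta_{x+1})q_{x+1}-a(\eta_x)q_x$. For $a(j)=v+\varepsilon j$, linearisation around a constant profile gives
\begin{equation}\label{e:lin}
\frac{d}{dt}q_x=v(q_{x+1}-q_x)+b(\eta_{x+1}-\eta_x),
\end{equation}
with $b=\varepsilon\kappa$. We regard $(\eta,q)$, for any $v>0$ and $b\neq0$, as a model in its own right. It is a nearest-neighbour Markov dynamics with two conserved densities and characteristic velocities $c$ and $-v$.

Let $Q_t$ be the second class particle of the stationary process $\eta$, defined in Section~\ref{s:inputs}. Let $K_t$ be an independent Poisson process of rate $v$, and set
\begin{equation}
\mathcal G(x)=\int_0^\infty\Pb(Q_t+K_t=x)\,dt .
\end{equation}

\begin{thm}\label{t:linear}
For every $\lambda\in(0,1)$ and $\kappa\in\R$, equation~\eqref{e:lin} has a solution with $\E q_x=\kappa$ such that $(\eta,q)$ is a stationary Markov process with $\eta(t)\sim\nu_\lambda$, invariant and ergodic under spatial shifts. It satisfies
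\begin{equation}\label{e:lincov}
\Cov(q_0(t),q_x(t))=\frac{b^2\chi}{v}\Big(\mathcal G(x)+\mathcal G(-x)-\frac1{v+c}\Big).
\end{equation}
Moreover, there is a constant $C$ such that, for all large $n$,
\begin{equation}\label{e:linvar}
C^{-1}n^{4/3}\leq\Var\sum_{x=1}^nq_x(t)\leq Cn^{4/3}.
\end{equation}
\end{thm}

\begin{remark}
For the zero-range process we prove only lower bounds. We expect that the logarithm can be removed and that $4/3$ is the exact exponent. We also do not construct a stationary measure with $\kappa>0$: Theorem~\ref{t:main}(b) rules out one with finite susceptibility. Existence, ergodicity and the matching upper bound are proven for~\eqref{e:lin} only.
\end{remark}

\paragraph{Outline.} Section~\ref{s:queues} introduces the height function and decomposes it along the trajectory of a $B$-particle. Section~\ref{s:mixed} computes the covariance between the holding times of this particle and the height. Theorem~\ref{t:main} is proven in Section~\ref{s:variance}, and Theorem~\ref{t:linear} in Section~\ref{s:prooflinear}. The appendix treats the coefficient $g$. Constants $C$ may depend on the model parameters and may change from line to line.

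\section{The queues seen from a $B$-particle}\label{s:queues}

From now on, $\eta$ is the stationary process with law $\nu_\lambda$, defined for all real times. It is driven by independent rate-one Poisson processes $S_x$ of potential services.

\subsection{Height function and known results}\label{s:inputs}

Define $H$ by $H(0,0)=0$ and $H(x-1,t)-H(x,t)=\eta_x(t)$, and let $H(x,\cdot)$ increase by one at each jump from $x$ to $x+1$. The centred height is $\bar H(x,t)=H(x,t)-\lambda t+\rho x$. For $s\leq t$, the queueing recursion reads
\begin{equation}\label{e:rec}
H(x,t)=\min\Big\{H(x,s)+S_x(s,t],\ \min_{u\in[s,t]}\big(H(x-1,u)+S_x(u,t]\big)\Big\}.
\end{equation}
For $y\leq x$ and $u\leq t$, it implies $H(x,t)\leq H(y,u)+L(y,u;x,t)$, where
\begin{equation}
L(y,u;x,t)=\min_{u=u_{y-1}\leq u_y\leq\dots\leq u_x=t}\ \sum_{i=y}^xS_i(u_{i-1},u_i].
\end{equation}
We use three known facts.

\paragraph{Burke's theorem~\cite{Bur56}.} The time reversal of $\eta$ is the same process with jumps to the left. Let $\mathcal F_{x,s}=\sigma(\eta_y(u):y>x,\ u\leq s)$. In reversed time, the sites $y>x$ evolve autonomously. Hence $\mathcal F_{x,s}$, the configuration $(\eta_y(s))_{y\leq x}$ and the services after time $s$ are independent. Moreover, $H(x,\cdot)$ is a Poisson process of rate $\lambda$ in the filtration $(\mathcal F_{x,s})_s$.

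\paragraph{The second class particle.} Start from $\nu_\lambda$, with the marginal at the origin replaced by $\hat\pi(j)=(1-\lambda)(j+1)\pi(j)$. Add one particle at the origin, and let $Q_t\geq0$ be the position of the discrepancy when both systems use the same services. By~\cite{BS07}, for $t\geq0$,
\begin{equation}\label{e:BS}
\Cov(\eta_x(t),\eta_0(0))=\chi\Pb(Q_t=x),\quad \Var H(x,t)=\chi\E|Q_t-x|,\quad \E Q_t=ct .
\end{equation}
By~\cite{BK08,BKS12}, the moment $\E|Q_t-ct|^p$ has order $t^{2p/3}$ for $1\leq p<3$. We fix $p=5/2$ and use
\begin{equation}\label{e:BK}
\E|Q_t-ct|^p\leq C(1+t)^{2p/3}\ \text{ for all }t,\qquad \E|Q_t-ct|\geq C^{-1}t^{2/3}\ \text{ for large }t .
\end{equation}
Since $\pi\leq\hat\pi/(1-\lambda)$, tail bounds for $Q_t$ also apply, up to a constant, to a particle added to $\nu_\lambda$.

\paragraph{The Airy limit.} Fix $r$ and set
\begin{equation}
\bar L(k,s)=L(-k,r-s;0,r)-\lambda s+\rho k .
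\end{equation}
Read backwards from time $r$, the variable $L(-k,r-s;0,r)$ counts the departures up to time $s$ from server $k+1$ in a series of empty queues fed by an infinite supply. Jointly in $(k,s)$, it is thus the inverse in the first coordinate of the exponential last passage times from a corner~\cite{GW91}. Its first-order value for $k<s$ is $(\sqrt s-\sqrt k)^2$.

Exponential last passage percolation converges to the directed landscape uniformly on compact sets~\cite{DV21}. By monotone inversion and continuity of the limit, there are $c_1,c_2>0$ such that, as $s\to\infty$,
\begin{equation}\label{e:airy}
s^{-1/3}\bar L\big(\lfloor cs+xs^{2/3}\rfloor,\,s+us^{2/3}\big)\ \Rightarrow\ c_1\big(w^2-\mathcal A_2(w)\big),\qquad w=c_2(x-cu).
\end{equation}
The convergence is in the topology of locally uniform convergence in $(x,u)$, and $\mathcal A_2$ is the Airy$_2$ process.

\subsection{Independence of the successive visits}

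Start a $B$-particle at the origin at time $0$. Let $T_k$ be its arrival time at site $-k$, and write
\begin{equation}
P_k=(-k,T_k),\qquad \xi_k=T_{k+1}-T_k,\qquad j_k=\eta_{-k}(T_k).
\end{equation}
By the $k$th \emph{visit} we mean the path $(\eta_{-k}(T_k+u))_{0\leq u\leq\xi_k}$. Let $\mathcal H_k$ be generated by $T_1,\dots,T_k$ and by $\eta_y(u)$ for $y>-k$, $u\leq T_k$. The earlier visits and $H(P_k)$ are $\mathcal H_k$-measurable.

\begin{lem}\label{l:restart}
Given $\mathcal H_k$, the configuration $(\eta_y(T_k))_{y\leq-k}$ is i.i.d.\ with law $\pi$, and the services after $T_k$ are independent Poisson processes, independent of this configuration. Consequently:
\begin{itemize}
\item[(a)] The visits are i.i.d.\ copies of the killed queue that defines $\tau$.
\item[(b)] The processes $S_{-k}(T_{k+1},T_{k+1}+\cdot\,]$, $k\geq0$, are i.i.d.\ Poisson processes, independent of all visits.
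\end{itemize}
\end{lem}

\begin{proof}
For $k=0$, the first statement is Burke's theorem. For $k\geq1$, the conditional density of $(T_1,\dots,T_k)$, given $\eta$ and the services, is
\[
\prod_{l=0}^{k-1}a(\eta_{-l}(t_{l+1}))\exp\Big(-\int_{t_l}^{t_{l+1}}a(\eta_{-l}(u))\,du\Big),\qquad t_0=0 .
\]
This density is $\mathcal F_{-k,t_k}$-measurable. We apply Burke's theorem at the fixed time $t_k$ and integrate.

Hence the system on the sites $y\leq-k$ after time $T_k$, together with the particle, is a shifted copy of the original one, independent of $\mathcal H_k$. The arrivals at $-k$ are determined by the sites $y<-k$. They form a Poisson process of rate $\lambda$, independent of $j_k$ and $S_{-k}$. This gives (a).

For (b), the services at site $0$ after $T_1$ are independent of the visit to $0$ and of the system restarted at $P_1$. The restarted system determines all other objects in (b), so we can iterate.
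\end{proof}

Let $A_k$ be the number of arrivals during the $k$th visit. Then
\begin{equation}\label{e:Delta}
\Delta_k:=\bar H(P_{k+1})-\bar H(P_k)=(j_k-\rho)+(A_k-\lambda\xi_k).
\end{equation}
The variables $j_k$, $\xi_k$ and $A_k$ have exponential tails.

\subsection{Decomposition of the height along the trajectory}

Fix $r>0$. For $k\geq0$, define
\begin{equation}
W_k=\min_{T_k\leq u\leq T_{k+1}\wedge r}\big(H(-k,u)+L(-k,u;0,r)\big),
\end{equation}
with $W_k=\infty$ if $T_k>r$. Let $\sigma$ be the smallest index that minimises $W_k$.

\begin{lem}\label{l:exit}
We have $H(0,r)=\min_kW_k$. Moreover, let $u\in[T_k,T_{k+1})$.
\begin{itemize}
\item[(a)] Adding an $A$-particle at site $-k$ at time $u$ increases $H(0,r)$ by $0$ or $1$. The increase is $1$ if $\sigma>k$, and $0$ if $\sigma<k$.
\item[(b)] Adding a service at site $-k$ at time $u>T_k$ increases $H(0,r)$ by $0$ or $1$. The increase is $0$ unless $\sigma=k$.
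\end{itemize}
\end{lem}

\begin{proof}
We already know that $H(0,r)\leq W_k$ for all $k$. If $t>T_{l+1}$, we apply~\eqref{e:rec} at site $-l$ with $s=T_{l+1}$. It expresses $H(-l,t)$ through the height at $(-l,T_{l+1})$, or through the height at some $(-l-1,u)$ with $u\geq T_{l+1}$. Starting from $(0,r)$, finitely many such steps lead to a point $(-l,u)$ with $u\in[T_l,T_{l+1}]$. Hence $H(0,r)\geq W_l$.

This argument is deterministic. We may therefore apply it to the modified systems while keeping the original times $T_l$.

In (a), the heights at sites $y<-k$ are raised by one from time $u$ on. Thus $W_l$ increases by one for $l>k$, is unchanged for $l<k$, and increases by $0$ or $1$ for $l=k$. The claim follows because the $W_l$ are integers.

In (b), the variables $W_l$ with $l<k$ use services at site $-k$ only up to time $T_k$. Those with $l>k$ use them only after time $T_{k+1}$. So only $W_k$ can change, and it cannot decrease. By~\eqref{e:rec}, one extra service raises each height by at most one.
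\end{proof}

The characteristic through $(0,r)$ meets the mean trajectory of the particle at the point $(-k_0,r-s_0)$, where
\begin{equation}
s_0=\frac{r}{1+c\tau},\qquad k_0=cs_0,\qquad r-s_0=k_0\tau .
\end{equation}

\begin{lem}\label{l:tail}
For $r\geq1$ and $y\geq1$, it holds that $\Pb(|\sigma-k_0|>yr^{2/3})\leq Cy^{-p}$.
\end{lem}

\begin{proof}
By~\eqref{e:rec}, the effect on $H(0,r)$ of adding a particle at a given site is non-increasing in the time of the addition.

Suppose that $\sigma>k>k_0$ and $T_k\geq k_0\tau$. By Lemma~\ref{l:exit}(a), a particle added at $P_k$ raises $H(0,r)$. So does a particle added at the deterministic point $(-k,k_0\tau)$. Its discrepancy must then travel more than $k$ sites in time $s_0$. Therefore
\[
\Pb(\sigma>k)\leq\Pb(T_k<k_0\tau)+C\,\Pb(Q_{s_0}>k).
\]
In the same way, for $k<k_0$,
\[
\Pb(\sigma<k)\leq\Pb(T_k>k_0\tau)+C\,\Pb(Q_{s_0}\leq k).
\]
The terms involving $Q$ are bounded by~\eqref{e:BK}. The other terms are at most $Ck^p|k-k_0|^{-2p}$, by the moment bound of order $2p$ for i.i.d.\ sums. This is at most $Cy^{-p}$ if $|k-k_0|\geq yr^{2/3}$.
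\end{proof}

\section{Mixed covariance of holding times and height}\label{s:mixed}

For $z=(x,t)$ with $x\leq0\leq t$, we define
\begin{equation}
\Lambda(z)=\sum_{k\geq0}\E\big[(\xi_k-\tau)\bar H(z)\big].
\end{equation}
If $k\geq|x|$ and $T_k\geq t$, then $\bar H(z)$ is determined by $\mathcal H_k$, while $\xi_k-\tau$ is centred and independent of $\mathcal H_k$. Since $\Pb(T_k<t)$ decays exponentially in $k$, the series converges absolutely. The aim of this section is the following expansion.

\begin{prop}\label{p:mixed}
As $r\to\infty$,
\begin{equation}
\Lambda(0,r)=\alpha\lambda r+C_*r^{1/3}+o(r^{1/3}),
\end{equation}
where $C_*\neq0$ if $g(\lambda)\neq0$. Moreover, $|\Lambda(0,r)|\leq C(1+r)$ for all $r\geq0$.
\end{prop}

\subsection{Integration by parts for one visit}

We first consider a single visit and drop the index $k$. Let $\eta_u$ be the queue length at time $u$ of the visit, and let $h(i)$ be the mean lifetime from initial length $i$. The function $h$ is bounded. It solves $(a-\mathcal L)h=1$, where $\mathcal L$ is the generator of the queue. Set
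\begin{equation}\label{e:U}
\begin{aligned}
\psi&=\xi-\tau-\alpha\Delta,\\
U&=\sum_{i\geq1}\lambda^i\big(h(j+i)-\tau\big)-\alpha\rho(j+1)+\lambda\int_0^\xi\big(h(\eta_u+1)-h(\eta_u)-\alpha\big)\,du .
\end{aligned}
\end{equation}
We write $U^0$ for the sum of the first two terms of $U$.

Let $F$ be a function of $j$, of the arrival and service processes on $(0,\infty)$, and of further independent randomness. It must not depend on the killing clock. Denote by $D^0F$, $D^{\rm a}_uF$ and $D^{\rm s}_uF$ the changes of $F$ when we increase $j$ by one, add an arrival at time $u$, or add a service at time $u$, respectively. In our applications, $F$ and these differences have moments of all orders.

\begin{lem}\label{l:ibp}
It holds that
\begin{equation}\label{e:ibp}
\begin{aligned}
\E[\psi F]=\E\Big[U^0D^0F&+\lambda\int_0^\xi\big(h(\eta_u+1)-h(\eta_u)-\alpha\big)D^{\rm a}_uF\,du\\
&+\int_0^\xi\big(h((\eta_u-1)^+)-h(\eta_u)\big)D^{\rm s}_uF\,du\Big].
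\end{aligned}
\end{equation}
Furthermore,
\begin{equation}\label{e:moments}
\E\Delta^2=\chi+\lambda\tau,\qquad \E[\psi\Delta]=\E U=0,\qquad \E[U\Delta]=\tfrac12\lambda^2g(\lambda).
\end{equation}
\end{lem}

\begin{proof}
Let $M^{\rm a}$, $M^{\rm s}$ and $M^{\rm k}$ be the compensated arrival, service and killing processes. Dynkin's formula for $u\wedge\xi+h(\eta_u)\Id_{\{u<\xi\}}$, together with~\eqref{e:Delta}, gives
\begin{align*}
\psi={}&\phi(j)+\int_0^\xi\big(h(\eta_{u-}+1)-h(\eta_{u-})-\alpha\big)\,dM^{\rm a}_u\\
&+\int_0^\xi\big(h((\eta_{u-}-1)^+)-h(\eta_{u-})\big)\,dM^{\rm s}_u-\int_0^\xi h(\eta_{u-})\,dM^{\rm k}_u ,
\end{align*}
where $\phi(j)=h(j)-\tau-\alpha(j-\rho)$.

The last integral has mean zero given the arguments of $F$. The two other integrals have predictable integrands, and the Mecke formula yields the integrals in~\eqref{e:ibp}. Since $\phi$ is centred under $\pi$, summation by parts gives
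\[
\E[\phi(j)F]=\E\Big[\pi(j)^{-1}\sum_{i>j}\pi(i)\phi(i)\,D^0F\Big]=\E[U^0D^0F].
\]
This proves~\eqref{e:ibp}.

Next, the log-likelihood of a visit depends on $\theta=\log\lambda$ through
\[
\theta(j+A)+\log(1-e^\theta)-e^\theta\xi .
\]
Its first two derivatives in $\theta$ are $\Delta$ and $-\chi-\lambda\xi$. In particular, $\E\Delta^2=\chi+\lambda\tau$. If we keep the function $\psi$ fixed and change the parameter to $\lambda'$, its mean becomes
\begin{equation}\label{e:Psi}
\Psi(\lambda')=\tau(\lambda')-\tau(\lambda)-\alpha\big[\rho(\lambda')-\rho(\lambda)+(\lambda'-\lambda)\tau(\lambda')\big].
\end{equation}
By~\eqref{e:g}, we have $\Psi(\lambda)=\Psi'(\lambda)=0$ and $\Psi''(\lambda)=g(\lambda)$. The exponential tails allow us to differentiate under the expectation, and we obtain
\begin{equation}\label{e:score}
\E[\psi\Delta]=0,\qquad \E[\psi(\Delta^2-\lambda\xi)]=\lambda^2g(\lambda).
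\end{equation}

Finally, let $Z_R=j-\rho+M^{\rm a}_R$, so that $Z_\xi=\Delta$. We apply~\eqref{e:ibp} to $F=Z_R$ and to $F=Z_R^2-\lambda R$. For $u\leq R$, both $D^0F$ and $D^{\rm a}_uF$ equal $1$ in the first case and $2Z_R+1$ in the second, while $D^{\rm s}_uF=0$. Both choices of $F$ are martingales in $R$. Optional stopping at $\xi$ and the limit $R\to\infty$ give
\[
\E[\psi\Delta]=\E U,\qquad \E[\psi(\Delta^2-\lambda\xi)]=\E[U(2\Delta+1)].
\]
Together with~\eqref{e:score}, this proves~\eqref{e:moments}.
\end{proof}

\subsection{Asymptotics of the mixed covariance}

\begin{proof}[Proof of Proposition~\ref{p:mixed}]
Let $\psi_k$ and $U_k$ be the variables~\eqref{e:U} of the $k$th visit. We split $\xi_k-\tau=\alpha\Delta_k+\psi_k$.

\emph{Step 1: The linear term.} We claim that
\begin{equation}\label{e:linearterm}
\sum_{k\geq0}\E[\Delta_k\bar H(0,r)]=\lim_{M\to\infty}\E[\bar H(P_M)\bar H(0,r)]=\lambda r .
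\end{equation}
Enlarge the filtration $(\mathcal F_{-M,s})_s$ by the independent clocks of the $B$-particle. In this filtration, $T_M$ is a stopping time, $\bar H(-M,\cdot)$ is a martingale, and $\bar H(0,r)$ is known at time $r$. Moreover, $\Pb(T_M<r)$ decays exponentially in $M$. In the limit, we may therefore replace $\bar H(P_M)$ by
\[
\bar H(-M,r)=\bar H(0,r)+\sum_{-M<y\leq0}(\eta_y(r)-\rho).
\]
By Burke's theorem, the last sum is independent of $H(0,r)$, and $\Var H(0,r)=\lambda r$. This proves~\eqref{e:linearterm}.

\emph{Step 2: Reduction to a random walk.} Condition on $\mathcal H_k$. Then $H(0,r)$ is a function of $j_k$, of the arrivals at $-k$ after $T_k$, and of the services at $-k,\dots,0$ after $T_k$. By Lemma~\ref{l:restart}, formula~\eqref{e:ibp} applies. Lemma~\ref{l:exit} identifies the differences, and we get
\[
\big|\E[\psi_k\bar H(0,r)]-\E[U_k\Id_{\{\sigma>k\}}]\big|\leq C\,\E\big[(1+j_k+\xi_k)\Id_{\{\sigma=k\}}\big].
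\]
The index $\sigma$ is at most the number of jumps of the particle up to time $r$. This number is dominated by a Poisson variable of mean $a_+r$. The exponential tails therefore give $\E[j_\sigma+\xi_\sigma]\leq C\log(2+r)$. Summing over $k$, we obtain
\begin{equation}\label{e:walk}
\Lambda(0,r)=\alpha\lambda r+\E\sum_{k<\sigma}U_k+O(\log(2+r)).
\end{equation}
Since $\E\sum_{k<\sigma}|U_k|\leq\E|U_0|\sum_k\Pb(T_k\leq r)$, this also proves the bound $|\Lambda(0,r)|\leq C(1+r)$.

\emph{Step 3: The scaling limit.} For $y\in\R$ and $k=\lfloor k_0+yr^{2/3}\rfloor$, define
\begin{gather*}
B_r(y)=r^{-1/3}\Big(\sum_{l<k}\Delta_l-\sum_{l<\lfloor k_0\rfloor}\Delta_l\Big),\qquad
V_r(y)=r^{-1/3}\Big(\sum_{l<k}U_l-\sum_{l<\lfloor k_0\rfloor}U_l\Big),\\
f_r(y)=r^{-1/3}\bar L(k,r-T_{k+1}).
\end{gather*}
By Donsker's theorem and~\eqref{e:moments}, the pair $(B_r,V_r)$ converges to a pair $(B,V)$ of centred two-sided Brownian motions, with $B$ non-degenerate. We can write
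\begin{equation}
V=\gamma B+B',\qquad \gamma=\frac{\lambda^2g(\lambda)}{2(\chi+\lambda\tau)},
\end{equation}
where $B'$ is independent of $B$.

The function $f_r$ uses the services at a site $-l$ only after time $T_{l+1}$. Replace the earlier services by independent Poisson points. By Lemma~\ref{l:restart}(b), we may then regard $\bar L$ as a field independent of the visits. Uniformly for bounded $y$, we have $r-T_{k+1}=s_0-\tau yr^{2/3}+o(r^{2/3})$ in probability. Hence~\eqref{e:airy} gives
\[
(B_r,V_r,f_r)\Rightarrow(B,V,f)
\]
locally uniformly. Here $f$ is a rescaled version of $y^2-\mathcal A_2(y)$, independent of $(B,V)$.

We now compare $B_r+f_r$ with $W_k$. The function $u\mapsto L(-k,u;0,r)$ is non-increasing. The departures during the $k$th visit and the final queue length add up to $j_k+A_k$. If $T_{k+1}\leq r$, these two facts give
\[
\big|W_k-\lambda r-\bar H(P_{k+1})-\bar L(k,r-T_{k+1})\big|\leq j_k+A_k+\rho .
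\]
Thus $r^{-1/3}W_k$ equals $B_r(y)+f_r(y)$, up to a term independent of $k$ and an error that tends to zero locally uniformly in probability.

The process $B+f$ tends to $+\infty$ as $|y|\to\infty$. Its minimiser $y_*$ is almost surely unique, because $B$ is a Brownian motion independent of $f$. By Lemma~\ref{l:tail}, the variables $y_r=r^{-2/3}(\sigma-k_0)$ are tight. Consequently, $V_r(y_r)\Rightarrow V(y_*)$.

Doob's inequality gives $\E\sup_{|y|\leq R}V_r(y)^4\leq CR^2$ for $R\geq1$, where only indices $k\geq0$ are included. We split according to the dyadic size of $|y_r|$ and use the Cauchy--Schwarz inequality and Lemma~\ref{l:tail}. Since $p>2$,
\[
\E V_r(y_r)^2\leq C\sum_{i\geq0}2^{i}\,2^{-ip/2}\leq C .
\]
So the expectations converge as well. The same estimate shows that $B(y_*)$ and $B'(y_*)$ are integrable. Since $\E U=0$ and $B'$ is independent of $y_*$, we conclude that
\begin{equation}\label{e:Cstar}
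\lim_{r\to\infty}r^{-1/3}\,\E\sum_{k<\sigma}U_k=\gamma\,\E B(y_*)=:C_* .
\end{equation}

\emph{Step 4: Non-degeneracy.} Let $y_0$ be the leftmost minimiser of $f$. Then
\[
B(y_*)-B(y_0)\leq(B+f)(y_*)-(B+f)(y_0)\leq0 .
\]
The second inequality is strict whenever $(B+f)(y_0+1)<(B+f)(y_0)$. Given $f$, this event has positive probability. Since $\E[B(y_0)\,|\,f]=0$, we get $\E B(y_*)<0$. The proposition follows from~\eqref{e:walk} and~\eqref{e:Cstar}.
\end{proof}

We next move the observation point along the mean trajectory. By Bernstein's inequality, we can fix $\delta>0$ such that $\delta\tau\leq1/4$ and, for large $n$,
\begin{equation}\label{e:bern}
\Pb(|T_\ell-\ell\tau|>n/2)\leq n^{-20}\qquad\text{for all }0\leq\ell\leq2n+\delta n^2/\log n .
\end{equation}

\begin{cor}\label{c:mixed}
Fix $\vartheta\geq1$, and let $z=(x,t)=(-\ell,\ell\tau+\vartheta n)$. Uniformly for $\ell$ as in~\eqref{e:bern},
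\begin{equation}
\Lambda(z)=\alpha\chi(ct-x)+C_*(\vartheta n)^{1/3}+o(n^{1/3}).
\end{equation}
\end{cor}

\begin{proof}
We restart the system at $P_\ell$ by Lemma~\ref{l:restart}. On $\{T_\ell\leq t\}$, the difference $\bar H(z)-\bar H(P_\ell)$ is the centred height of the restarted system at $(0,t-T_\ell)$. On $\{T_\ell>t\}$, the variable $\bar H(z)$ is determined by $\mathcal H_\ell$. Therefore
\begin{align*}
\Lambda(z)={}&\E[(T_\ell-\ell\tau)\bar H(P_\ell)]+\E\big[\Lambda(0,t-T_\ell)\Id_{\{T_\ell\leq t\}}\big]\\
&+\E\big[(T_\ell-\ell\tau)(\bar H(z)-\bar H(P_\ell))\Id_{\{T_\ell>t\}}\big].
\end{align*}
The first term equals $\ell\alpha(\chi+\lambda\tau)$, by~\eqref{e:moments}.

In the third term, both factors in front of the indicator have $L^4$-norm at most $Cn^2$. Hence this term is $o(1)$, by~\eqref{e:bern}.

For the second term, note that $\Var T_\ell=o(n^2)$, so $(t-T_\ell)/n\to\vartheta$ in $L^2$. Proposition~\ref{p:mixed} and~\eqref{e:bern} show that it equals
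\[
\alpha\lambda(t-\ell\tau)+C_*(\vartheta n)^{1/3}+o(n^{1/3}).
\]
We add the three terms and use $\lambda=c\chi$.
\end{proof}

\section{Lower bound on the number variance}\label{s:variance}

\subsection{A test functional}

For $m\leq\delta n^2/\log n$ and $i=1,\dots,m$, define
\begin{equation}
z_i=\big(-(2n+i),\,(2n+i)\tau+n\big),\qquad e=(n,n/c).
\end{equation}
The points $z_i$ lie on a line parallel to the mean trajectory of a $B$-particle. The vector $e$ points along the characteristic of $\eta$. Our test functional is
\begin{equation}
Y=\sum_{i=1}^mY_i,\qquad Y_i=\bar H(z_i+e)-\bar H(z_i).
\end{equation}

\begin{lem}\label{l:varY}
We have $\E Y=0$ and $\E Y^2\leq Cmn^{4/3}$.
\end{lem}

\begin{proof}
Write $\Var H(x,t)=\chi|ct-x|+R(x,t)$. By stationarity, $R(-z)=R(z)$. For $t\geq0$, the identities~\eqref{e:BS} and Jensen's inequality give
\begin{equation}\label{e:R}
0\leq R(x,t)\leq2\chi\,\E\big(|Q_t-ct|-|ct-x|\big)^+ .
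\end{equation}
Since $Q_t\geq0$, we also have $R(x,t)=0$ whenever $xt\leq0$.

Let $w_l=l(-1,\tau)$. The function $ct-x$ vanishes at $e$, so polarisation yields
\[
\Cov(Y_{i+l},Y_i)=\tfrac12\big[R(e+w_l)+R(e-w_l)\big]-R(w_l)\leq\tfrac12\big[R(e+w_l)+R(e-w_l)\big].
\]
If $|l|\geq Cn$, the two coordinates of $e+w_l$ have opposite signs, and $R(e+w_l)=0$. Otherwise, its time coordinate is $O(n)$, and $|ct-x|=(1+c\tau)|l|$ at this point. Then~\eqref{e:R} and~\eqref{e:BK} give
\[
R(e+w_l)\leq Cn^{2/3}\min\big\{1,(n^{2/3}/|l|)^{p-1}\big\}.
\]
Since $p>2$, the sum of these bounds over $l$ is at most $Cn^{4/3}$.
\end{proof}

Let $J^x_t$ be the number of jumps made up to time $t$ by a $B$-particle started at $x$.

\begin{lem}\label{l:covY}
Assume $g(\lambda)\neq0$. Let $t\geq n^{5/3}$ and $m=\lfloor\delta\min\{t,n^2/\log n\}\rfloor$. There is a constant $C_\circ\neq0$ such that, as $n\to\infty$ and uniformly in $t$,
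\begin{equation}
\Cov(J^{-n}_t-J^0_t,Y)=(C_\circ+o(1))\,mn^{1/3}.
\end{equation}
\end{lem}

\begin{proof}
For $J=J^0_t$, we have the identity
\begin{equation}\label{e:renewal}
\tau J=t-\tau-\sum_{k\geq0}(\xi_k-\tau)\Id_{\{T_k\leq t\}}+(T_{J+1}-t).
\end{equation}
The overshoot $T_{J+1}-t$ is dominated by an exponential variable of rate $a_-$. Its covariance with $Y$ is therefore $O(m^{1/2}n^{2/3})=o(mn^{1/3})$.

We now remove the indicators. For large $n$, the functional $Y$ depends only on times in $[0,t]$ and on sites $y>-(2n+m)$. Hence $\E[(\xi_k-\tau)Y\Id_{\{T_k>t\}}]=0$ for $k\geq2n+m$. The sum of these terms over smaller $k$ is $o(1)$, by~\eqref{e:bern}. We obtain
\[
\tau\Cov(J^0_t,Y)=-\sum_{i=1}^m\big[\Lambda(z_i+e)-\Lambda(z_i)\big]+o(mn^{1/3}).
\]

Set $d=\tau+1/c$. Corollary~\ref{c:mixed} applies to $z_i$ with $\vartheta=1$, and to $z_i+e$ with $\vartheta=1+d$. The linear terms cancel, because $ct-x$ vanishes at $e$. With $\Gamma(\vartheta)=(\vartheta+d)^{1/3}-\vartheta^{1/3}$, this gives
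\[
\tau\Cov(J^0_t,Y)=-C_*\Gamma(1)\,mn^{1/3}+o(mn^{1/3}).
\]

For the particle started at $-n$, we shift space by $n$. This is legitimate because $Y$ involves only height differences, and all its points have space coordinate at most $-n$. The same computation applies with $\vartheta$ increased by $\tau$. The lemma thus holds with
\[
C_\circ=\tau^{-1}C_*\big(\Gamma(1)-\Gamma(1+\tau)\big).
\]
This is non-zero, since $\Gamma$ is strictly decreasing.
\end{proof}

\subsection{Product initial data}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Given $\eta$, place Poisson marks at each site $x$ with intensity $a(\eta_x(s))\,ds$. Let $X^x$ start at $x$ and step to the left at every mark it meets. Each $X^x$ has the law of a $B$-particle, so
\[
\E[N_n(t)\,|\,\eta]=\kappa\,\E\big[\#\{x:0<X^x_t\leq n\}\,\big|\,\eta\big].
\]

Define a dual path $\hat X^y$ that starts from $y$ at time $t$ and runs backwards in time. When it is at $y'$ and meets a mark at site $y'+1$, it moves to $y'+1$. Checking one mark at a time shows that $X^x_t\leq y$ if and only if $x\leq\hat X^y_0$. The cardinality above therefore equals $\hat X^n_0-\hat X^0_0$.

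By Burke's theorem, $\tilde\eta_x(s)=\eta_{1-x}((t-s)-)$ has the same law as $\eta$. The path $s\mapsto-\hat X^y_{t-s}$ is a $B$-particle in the environment $\tilde\eta$, started at $-y$. For every square-integrable functional $Z$ of the environment, we conclude that
\begin{equation}\label{e:dual}
\Cov\big(N_n(t),Z(\tilde\eta)\big)=\kappa\Cov\big(J^{-n}_t-J^0_t,Z(\eta)\big).
\end{equation}
We take $Z=Y$, with $m$ as in Lemma~\ref{l:covY}. The Cauchy--Schwarz inequality and Lemmas~\ref{l:varY} and~\ref{l:covY} yield
\[
\Var N_n(t)\geq\frac{\Cov(N_n(t),Y(\tilde\eta))^2}{\E Y^2}\geq C^{-1}mn^{-2/3}.\qedhere
\]
\end{proof}

\subsection{Stationary measures}

In a stationary measure, $\zeta(0)$ may depend on $\eta(0)$ in an arbitrary way. The next lemma shows that this dependence is forgotten.

\begin{lem}\label{l:forget}
Let $\mu$ be a stationary measure as in Theorem~\ref{t:main}(b), and let $\mu_0$ be the product measure from part (a). Let $Z$ be a bounded functional of the environment on finitely many sites and a bounded interval of non-negative times. With $\tilde\eta$ the reversal from time $t$ defined above, the expectation $\E_\mu[N_n(t)Z(\tilde\eta)]$ is constant for large $t$. It equals
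\[
\lim_{T\to\infty}\frac1T\int_T^{2T}\E_{\mu_0}[N_n(t)Z(\tilde\eta)]\,dt .
\]
\end{lem}

\begin{proof}
Constancy follows from stationarity. For $i=1,\dots,n$, translate the environment in space so that $X^0_t$ is moved to $i$, and evaluate $Z(\tilde\eta)$ in the translated environment. Let $\Theta_t$ be the sum of these $n$ values. It is bounded, and it depends on $\eta$ only in a box of fixed size around $(X^0_t,t)$.

Set $\varphi=\E_\mu[\zeta_0(0)\,|\,\eta(0)]$, so that $\E\varphi=\kappa$. Summing over the initial positions of the $B$-particles and using translation invariance, we get
\[
\E_\mu[N_n(t)Z(\tilde\eta)]=\E[\varphi\,\Theta_t],\qquad \E_{\mu_0}[N_n(t)Z(\tilde\eta)]=\kappa\,\E\Theta_t .
\]
It remains to show that the averages of $\E[\varphi\Theta_t]-\E\varphi\,\E\Theta_t$ over $[T,2T]$ tend to zero. By approximation in $L^1$, we may assume that $\varphi$ is bounded and depends only on the sites in $[-k+1,k]$, for some $k$.

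Restart the system at $P_k$. By Lemma~\ref{l:restart}, the restarted system is independent of $(\varphi,T_k)$. With probability tending to one as $t\to\infty$, the box around $(X^0_t,t)$ lies inside the restarted system. Writing $\theta(t)=\E\Theta_t$, extended by zero to small and negative $t$, we find
\[
\E[\varphi\,\Theta_t]=\E[\varphi\,\theta(t-T_k)]+o(1).
\]
The function $\theta$ is bounded, so a finite shift does not affect its averages over $[T,2T]$ as $T\to\infty$. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Fix a large $n$, and let $m=\lfloor\delta n^2/\log n\rfloor$. We first replace $Y$ by a bounded functional.

Suppose that $Z$ is centred and depends only on the sites in $[-M,M]$ and the times in $[0,M]$. In the covariance of~\eqref{e:renewal} with $Z$, a term with $k>M$ contributes only on the event $\{T_k\leq M\}$. Hence
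\[
\sup_{t\geq0}|\Cov(J^0_t,Z)|\leq C_M(\E Z^2)^{1/2},
\]
and the same holds for $J^{-n}_t$ if $M\geq n$.

Let $Y'$ be the truncation of $Y$ at a sufficiently high level, which may depend on $n$. We apply the last bound to the centred version of $Y-Y'$. By Lemma~\ref{l:covY} and~\eqref{e:dual}, for all $t\geq n^2$,
\[
\operatorname{sgn}(C_\circ)\Cov_{\mu_0}\big(N_n(t),Y'(\tilde\eta)\big)\geq\tfrac12\kappa|C_\circ|\,mn^{1/3}.
\]
The means of $N_n(t)$ and of $Y'(\tilde\eta)$ are the same under $\mu$ and $\mu_0$. By Lemma~\ref{l:forget}, the inequality therefore also holds under $\mu$. Since $\Var Y'\leq\E Y^2\leq Cmn^{4/3}$, the Cauchy--Schwarz inequality gives $\Var_\mu N_n\geq C^{-1}mn^{-2/3}$.
\end{proof}

\section{The stationary state of the linearised dynamics}\label{s:prooflinear}

\begin{proof}[Proof of Theorem~\ref{t:linear}]
Constants solve the homogeneous equation, so we may take $\kappa=0$. We write $Z_u=Q_u+K_u$ and $w=v+c$. Then $Z_u\geq0$ and $\E Z_u=wu$.

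\emph{Step 1: Regularisation.} For $\varepsilon>0$, define
\[
q^\varepsilon_x(t)=b\int_0^\infty e^{-\varepsilon s}\sum_{y\geq0}\Pb(K_s=y)\,\big(\eta_{x+y+1}(t-s)-\eta_{x+y}(t-s)\big)\,ds .
\]
This field solves~\eqref{e:lin} with the additional term $-\varepsilon q_x$. It is obtained from the stationary field $\eta-\rho$ by a linear filter. At wave number $k$ and frequency $\omega$, the multiplier is
\begin{equation}\label{e:filter}
\frac{b(e^{ik}-1)}{\varepsilon+i\omega+v(1-e^{ik})} .
\end{equation}
By~\eqref{e:BS}, integrating first over the smaller of the two time variables, the equal-time spectral density of $q^\varepsilon$ is
\begin{equation}\label{e:spec}
\frac{2b^2\chi}{v}\Big(1-\frac{\varepsilon}{\varepsilon+v(1-\cos k)}\Big)\operatorname{Re}\int_0^\infty e^{-\varepsilon u}\,\E e^{ikZ_u}\,du .
\end{equation}

The fraction inside the bracket is the characteristic function of a variable $R_\varepsilon$ with
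\[
\Pb(R_\varepsilon=y)=\frac{1-\beta}{1+\beta}\beta^{|y|},\qquad 1-\beta\sim\sqrt{2\varepsilon/v}\quad\text{as }\varepsilon\to0 .
\]
Set $\mathcal G^{\rm s}_\varepsilon(x)=\int_0^\infty e^{-\varepsilon u}[\Pb(Z_u=x)+\Pb(Z_u=-x)]\,du$. Fourier inversion of~\eqref{e:spec} gives
\begin{equation}\label{e:coveps}
\Cov(q^\varepsilon_0,q^\varepsilon_x)=\frac{b^2\chi}{v}\big(\mathcal G^{\rm s}_\varepsilon(x)-\E\,\mathcal G^{\rm s}_\varepsilon(x+R_\varepsilon)\big).
\end{equation}

\emph{Step 2: The limit $\varepsilon\to0$.} The term $\mathcal G^{\rm s}_\varepsilon(x)$ increases to $\mathcal G(x)+\mathcal G(-x)$, which is finite because $Z_u\geq K_u$. For fixed $x$,
\[
\E\,\mathcal G^{\rm s}_\varepsilon(x+R_\varepsilon)=(1+o(1))(1-\beta)\int_0^\infty e^{-\varepsilon u}\,\E\beta^{Z_u}\,du\ \longrightarrow\ \frac1w .
\]
To see this, substitute $u=s/(1-\beta)$ and use that $\varepsilon=o(1-\beta)$ and that $Z_u/u\to w$ in probability. The bound $\E\beta^{Z_u}\leq\E\beta^{K_u}=e^{-vs}$ justifies dominated convergence.

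In particular, $\Var q^\varepsilon_0$ stays bounded. The modulus of~\eqref{e:filter} increases as $\varepsilon$ decreases. By monotone and then dominated convergence, the multipliers converge in $L^2$ of the spectral measure of $\eta$. Hence $q^\varepsilon_x(t)$ converges in $L^2$ to a centred field $q_x(t)$.

The limit solves~\eqref{e:lin} in integrated form, and~\eqref{e:coveps} becomes~\eqref{e:lincov}. It is a translation-covariant function of the past of $\eta$, so $(\eta,q)$ is a stationary Markov process. On every time interval bounded from below, $\eta$ is a factor of a spatially i.i.d.\ family of initial values and services. Hence $\eta$ is mixing under spatial shifts, and so is $(\eta,q)$.

\emph{Step 3: The variance.} We sum~\eqref{e:lincov} against $(n-|x|)^+$ and obtain
\begin{equation}\label{e:exactvar}
\Var\sum_{x=1}^nq_x=\frac{2b^2\chi}{v}\int_0^\infty D(u)\,du,
\end{equation}
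where
\[
D(u)=\E(n-Z_u)^+-(n-wu)^+=\tfrac12\big(\E|Z_u-n|-|wu-n|\big)\geq0 .
\]

For the lower bound, Jensen's inequality gives $\E|Z_u-wu|\geq\E|Q_u-cu|$. Thus
\[
D(u)\geq\tfrac12\E|Q_u-cu|-|wu-n| .
\]
By~\eqref{e:BK}, this is at least $C^{-1}n^{2/3}$ on an interval of length $C^{-1}n^{2/3}$ around $n/w$.

For the upper bound, note that the upper estimate in~\eqref{e:BK} also holds for $Z_u-wu$. For $u\leq2n/v$, we therefore have
\[
D(u)\leq\E\big(|Z_u-wu|-|wu-n|\big)^+\leq Cn^{2/3}\min\big\{1,(n^{2/3}/|wu-n|)^{p-1}\big\}.
\]
The integral of this bound is at most $Cn^{4/3}$. For $u>2n/v$, we have $D(u)\leq n\Pb(K_u<n)\leq ne^{-u/C}$, whose integral is bounded. This proves~\eqref{e:linvar}.
\end{proof}

\appendix
\section{The coupling coefficient}\label{a:hydro}

\paragraph{Relation to $G^2_{1,1}$.} Fix $(\lambda,\kappa)$ with $\kappa>0$, and set $k=\alpha\kappa/\tau$. In the plane of densities, move along the straight line
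\[
\kappa(\lambda')=\kappa+k\big(\rho(\lambda')-\rho(\lambda)\big).
\]
Along this line, the increment of $\mathrm j_2-k\,\mathrm j_1$ is
\[
-\frac{\kappa(\lambda')}{\tau(\lambda')}+\frac{\kappa}{\tau(\lambda)}-k(\lambda'-\lambda)=\frac{\kappa\,\Psi(\lambda')}{\tau(\lambda)\tau(\lambda')},
\]
with $\Psi$ from~\eqref{e:Psi}. Its first derivative vanishes at $\lambda$. Hence $(1,k)$ is the right eigenvector of the Jacobian for the velocity $c$, and $(-k,1)$ is the left eigenvector for the other velocity. Up to a non-zero factor, $G^2_{1,1}$ is thus the second derivative, which equals $\kappa g(\lambda)/\tau^2$.

Furthermore, $G^2_{2,2}=0$ because the current is affine in $\kappa$, and $G^1_{1,1}\neq0$ because $\lambda$ is strictly concave in $\rho$.

\begin{proof}[Proof of Proposition~\ref{p:generic}]
The operator $a-\mathcal L$ is bounded and invertible on $\ell^\infty$, and it is affine in $\lambda$. The map $\lambda\mapsto\pi\in\ell^1$ is real-analytic. Therefore $\tau=\langle\pi,(a-\mathcal L)^{-1}1\rangle$ is real-analytic on $(0,1)$, and so are $\alpha$ and $g$. It suffices to exclude $g\equiv0$.

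Differentiating $\alpha$ gives
\[
g=(\dot\rho+\tau)(\dot\alpha-\alpha^2).
\]
If $g\equiv0$, then either $\alpha\equiv0$ or $\alpha=1/(\lambda_1-\lambda)$ for some constant $\lambda_1$. In the second case, $(\lambda_1-\lambda)\tau-\rho$ is constant. This is impossible, since $\tau\leq1/a_-$ while $\rho\to\infty$ as $\lambda\to1$. In the first case, $\tau$ is constant.

Let $t_i$ be the expected time that the killed queue spends at length $i$. Then
\[
\sum_it_i=\tau,\qquad \sum_ia(i)t_i=1,\qquad \frac{\pi(i)}{2+a_+}\leq t_i\leq\frac{\pi(i)}{a_-}.
\]
The lower bound counts only the time before the first transition. The upper bound uses the stationarity of the queue without killing.

Let $i_0$ be the smallest index with $a(i_0)\neq a(0)$. As $\lambda\to0$, the quantity
\[
a(0)\tau-1=\sum_{i\geq i_0}\big(a(0)-a(i)\big)t_i
\]
has absolute value of exact order $\lambda^{i_0}$. So $\tau$ is not constant, and $g\not\equiv0$.
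\end{proof}

\end{document}
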